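\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The $L^p$ mixed problem above a Lipschitz graph,\\ by Cauchy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lanzani, Capogna and Brown proved that the mixed problem for the Laplacian
above a planar Lipschitz graph with constant $M<1$ is uniquely solvable in
$L^p$ for $p>1$ near $1$. We give a short proof using only textbook complex
analysis and the unweighted Hardy--Littlewood maximal theorem. The main
estimate comes from applying Cauchy's theorem to the $p$-th power of the
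complex gradient. The proof works for every $M$, and gives the largest
interval $(1,p_0)$ that is valid for all graphs with constant $M$.
\end{abstract}

\section{Introduction}

Let $\phi:\R\to\R$ be Lipschitz with $\phi(0)=0$. Put $M=\|\phi'\|_\infty$,
$\beta=\arctan M$, and
\[
\Omega=\{x+iy:y>\phi(x)\},\qquad
D=\partial\Omega\cap\{x<0\},\qquad N=\partial\Omega\cap\{x\ge0\}.
\]
Let $\sigma$ be arc length on $\partial\Omega$, $\|\cdot\|_p$ the norm of
$L^p(\sigma)$, and $\nu$ the outer unit normal. As in \cite{LCB}, fix once and
for all an angle $0<\theta_0<\pi/2-\beta$. For $\zeta\in\partial\Omega$ set
\[
\Gamma(\zeta)=\{\zeta+re^{i\theta}:r>0,\ |\theta-\pi/2|<\theta_0\},\qquad
F^*(\zeta)=\sup_{\Gamma(\zeta)}|F|.
\]
Boundary values on $\partial\Omega$ are limits within these cones. A
\emph{solution of the $L^p$ mixed problem} is a harmonic function $u$ in
$\Omega$ such that
\[
u=f_D\ \text{ a.e.\ on }D,\qquad
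\nu\cdot\nabla u=f_N\ \text{ a.e.\ on }N,\qquad (\nabla u)^*\in L^p(\sigma).
\]

\begin{theorem}
Let $M<\infty$ and
\[
1<p<p_0:=\frac{2\pi+4\beta}{\pi+4\beta}.
\]
Let $f_N\in L^p(N)$, and let $f_D$ be locally absolutely continuous on $D$ with
$df_D/d\sigma\in L^p(D)$. Then the $L^p$ mixed problem has exactly one
solution, and
\begin{equation}\label{main}
\|(\nabla u)^*\|_p\le C\big(\|f_N\|_{L^p(N)}+\|df_D/d\sigma\|_{L^p(D)}\big),
\end{equation}
where $C$ depends only on $p$, $M$ and the fixed aperture $\theta_0$.
\end{theorem}

This contains the main theorem of Lanzani, Capogna and Brown
\cite[Theorem 1.1]{LCB}, which is the same statement for $M<1$ and some
$p_0(M)>1$. Our exponent satisfies $4/3<p_0\le2$. The proof occupies
Sections \ref{sec:map}--\ref{sec:end}. Section \ref{sec:sharp} shows that
\eqref{main} can fail at $p=p_0$.

\paragraph{Previous proofs.}
The proof in \cite{LCB} uses weighted Rellich identities, the
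Coifman--McIntosh--Meyer theorem, the method of continuity, H\"older estimates
for a Green function, weighted atomic Hardy spaces and complex interpolation.
Ott and Brown \cite{OB} and Taylor, Ott and Brown \cite{TOB} treated bounded
Lipschitz domains in all dimensions, for $p$ near $1$; see \cite{DL,DU} for
later developments. These arguments build on the theory of the pure Neumann and
regularity problems.

The most direct earlier approach to planar graph domains that we know is that
of Carro, Luque and Naibo \cite{CLN1,CLN2}. They map conformally to the
half-plane and obtain an explicit range of $p$ and endpoint results. They also
characterize solvability in terms of weighted bounds for local Hilbert
transforms. The conformal method, as developed in \cite{K,CNO,BC}, has two
substantial inputs. The boundary estimate comes from Muckenhoupt's $A_p$ theory
for $|\Phi'|$, where $\Phi$ is the conformal map, and from weighted
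inequalities for the Hilbert transform \cite{HMW}. The maximal estimate for the
gradient comes from the theory of weighted Hardy spaces. (Our description of
\cite{CLN1,CLN2} relies on their abstracts and on the account of the method in
\cite{BC}.)

\paragraph{What is new.}
The contribution is the proof; we claim no priority for removing the
restriction $M<1$ or for the range of $p$. We keep the conformal map and
replace each of the two inputs by a short direct argument.
\begin{itemize}
\item The boundary estimate (Lemma \ref{key}) comes from the identity
$\int_{\partial\Omega}F^p\,dz=0$, where $F=u_x-iu_y$. The power makes sense when
$f_D=0$ and $f_N\ge0$. Wherever the data are small compared with $|F|$, the
values of the integrand lie in a fixed sector of opening less than $\pi$. They
cannot cancel each other, so the data must carry a fixed fraction of the norm.
\item The maximal estimate (Lemma \ref{max}) comes from bounding $|F|$ by a
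quotient of two Poisson integrals. This quotient is bounded pointwise by the
unweighted maximal function of $F$ on $\partial\Omega$.
\end{itemize}
Uniqueness is one application of the maximum principle. We use no $L^p$ bound
for a singular integral, no $A_p$ or weighted Hardy space theory, no
interpolation, and no solvability result for another boundary value problem in
$\Omega$.

\paragraph{Sources of ideas.}
Formula \eqref{T} below is the classical Keldysh--Sedov formula \cite{KS}.
Integrating a $p$-th power is the device of M.~Riesz, in the form given by
Calder\'on \cite{C}, for the conjugate function theorem. Sector conditions on
weights go back to Gaposhkin \cite{Ga} and Helson--Szeg\H{o} \cite{HS}. For
$p=2$ the identity above is the Rellich identity; see \cite{CNS} for its
relation to the Hilbert transform. Lemma \ref{map} is classical (see \cite{K}),
and we prove it to keep the paper self-contained. A Phragm\'en--Lindel\"of
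argument is used in \cite{LCB} for the pure regularity problem.

\paragraph{Tools.}
Let $\HH$ be the upper half-plane and
$P[k](w)=\frac1\pi\int_\R\frac{\Im w}{|t-w|^2}\,k(t)\,dt$ the Poisson integral.
Besides first-course material, we use four textbook theorems
\cite{P,S,G}.
\begin{itemize}
\item \emph{Riemann--Carath\'eodory.} There is a conformal map
$\Phi:\HH\to\Omega$ that extends to a homeomorphism of the closures in the
Riemann sphere, with $\Phi(0)=0$ and $\Phi(\infty)=\infty$. We write
$\Psi=\Phi^{-1}$.
\item \emph{Wolff's boundary Schwarz lemma.} If a holomorphic map $\HH\to\HH$
has no fixed point, then there is $\xi\in\R\cup\{\infty\}$ such that every
horodisc at $\xi$ is mapped into itself. The horodiscs at $\xi\in\R$ are the
discs in $\HH$ tangent to $\R$ at $\xi$. Those at $\infty$ are the half-planes
$\{\Im w>c\}$, $c>0$.
\item \emph{Fatou--Herglotz.} A holomorphic function $A$ on $\HH$ with
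$\Re A>0$ has finite nontangential limits a.e., and $P[\Re A]\le\Re A$.
Consequently, if $A$ has no zeros and $|\arg A|\le\gamma<\pi/2$, then
\begin{equation}\label{sector}
P[|A|]\le \sec\gamma\;|A|\quad\text{in }\HH .
\end{equation}
\item \emph{Hardy--Littlewood.} The uncentered maximal operator is bounded on
$L^p(\R)$ for $p>1$. Parametrizing by arc length, the same bound holds on
$L^p(\sigma)$ for
$\MM F(\zeta)=\sup_{J\ni\zeta}\sigma(J)^{-1}\int_J|F|\,d\sigma$, where $J$ runs
over the bounded arcs of $\partial\Omega$.
\end{itemize}

By linearity we may take the data real. Let $\tau$ be the unit tangent to
$\partial\Omega$, pointing to the right, so that $\nu=-i\tau$. If $u$ is real
and harmonic, then $F=u_x-iu_y$ is holomorphic, $|F|=|\nabla u|$, and
\begin{equation}\label{Ftau}
\Re(F\tau)=\tau\cdot\nabla u,\qquad \Im(F\tau)=\nu\cdot\nabla u .
\end{equation}

\section{The conformal map}\label{sec:map}

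\begin{lemma}\label{map}
\begin{enumerate}
\item[\rm(a)] $|\arg\Phi'|\le\beta$ in $\HH$.
\item[\rm(b)] If $x\in\R$ and $z\in\Gamma(\Phi(x))$, then
$|\arg(\Psi(z)-x)-\pi/2|\le\theta_0+\beta<\pi/2$.
\item[\rm(c)] $\Phi'$ has finite nonzero nontangential limits $\Phi'(x)$ a.e.,
and $1/\Phi'\in L^1_{\rm loc}(\R)$. On $\R$ the map $\Phi$ is locally absolutely
continuous, with derivative $\Phi'(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $e\ne0$ satisfy $\beta<\arg e<\pi-\beta$. Then
$\Omega+e\subset\Omega$, so $w\mapsto\Psi(\Phi(w)+e)$ is a self-map of $\HH$
with no fixed point. Its iterates $\Psi(\Phi(w)+ne)$ tend to $\infty$, so
$\xi=\infty$ in Wolff's lemma. Thus $\Im\Psi(z+e)\ge\Im\Psi(z)$ for
$z\in\Omega$. Replacing $e$ by $te$ and letting $t\downarrow0$ gives
$\Im(e\Psi'(z))\ge0$. This holds for all such $e$, so $|\arg\Psi'|\le\beta$,
which is equivalent to (a).

(b) Put $\zeta=\Phi(x)$. The quotient $(\Psi(z)-x)/(z-\zeta)$ is the limit of
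the averages of $\Psi'$ over the segments $[\zeta+t(z-\zeta),z]$ as
$t\downarrow0$. So it lies in the closed convex sector $|\arg|\le\beta$.

(c) The first sentence follows from the Fatou--Herglotz theorem and
\eqref{sector}, applied to $\Phi'$ and $1/\Phi'$. Next choose $q>1$ with
$q\beta<\pi/2$, and apply \eqref{sector} to $\Phi'(\cdot+iy)^q$ at the point $i$.
This shows that $\int|\Phi'(t+iy)|^q(1+t^2)^{-1}dt$ is bounded for $0<y\le1$.
So the functions $\Phi'(\cdot+iy)$ are uniformly integrable on bounded
intervals, and we may let $y\downarrow0$ in
$\Phi(x+iy)-\Phi(iy)=\int_0^x\Phi'(t+iy)\,dt$.
\end{proof}

By (a) and (c), $\Phi$ maps $(-\infty,0)$ onto $D$ and $[0,\infty)$ onto $N$,
and
\begin{equation}\label{change}
d\sigma=|\Phi'|\,dx,\qquad \tau\circ\Phi=\Phi'/|\Phi'|\quad\text{a.e.}
\end{equation}
In particular, the null sets of $\R$ and of $\partial\Omega$ correspond under
$\Phi$.

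\section{The boundary estimate}

Let $\LL$ be the space of real Lipschitz functions on $\R$ with compact support
in $\R\setminus\{0\}$. For $g\in\LL$ and $w\in\HH$ define
\begin{equation}\label{T}
Tg(w)=\frac{h(w)}{\sqrt w},\qquad
h(w)=\frac1\pi\int_\R\frac{k(t)}{t-w}\,dt,\qquad k(t)=|t|^{1/2}g(t),
\end{equation}
with the principal square root. Since $k\in\LL$, integration by parts gives
$h(w)=-\frac1\pi\int k'(t)\log(w-t)\,dt$. So $h$ extends continuously to
$\HH\cup\R$. Also $h(w)=O(1/|w|)$ at infinity, and $\Im h=P[k]$. Therefore $G=Tg$
is continuous on $(\HH\cup\R)\setminus\{0\}$, and
\begin{gather}
\Re G=g\ \text{ on }(-\infty,0),\qquad \Im G=g\ \text{ on }(0,\infty),\label{bc}\\
|G(w)|\le C_g\,|w|^{-1/2}(1+|w|)^{-1}.\label{size}
\end{gather}

Put
\[
\delta=\frac\pi2\min\Big\{p-1,\ 1-\frac p2\Big\},\qquad
\eta=\delta-(p-1)\beta .
\]
Then $\eta>0$. Indeed $\beta<\pi/2$, and the inequality
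$(p-1)\beta<\frac\pi2(1-\frac p2)$ is exactly $p<p_0$.

\begin{lemma}\label{key}
Let $A$ be holomorphic and zero-free in $\HH$ with $|\arg A|\le\beta$, and let
$\omega=|A|^{1-p}$ on $\R$. Then
\[
\|Tg\|_{L^p(\omega)}\le\frac{4\pi}{\sin\eta}\,\|g\|_{L^p(\omega)}
\qquad(g\in\LL).
\]
\end{lemma}

\begin{proof}
\emph{Reductions.} The function $A+\varepsilon$ satisfies the same hypothesis,
and $|A+\varepsilon|$ decreases to $|A|$ as $\varepsilon\downarrow0$. By monotone
convergence we may therefore assume that $1/A$ is bounded.

Split $g$ into its positive and negative parts on each of the two half-lines.
These four functions belong to $\LL$. The substitution
$g(t)\mapsto g(-t)$, $A(w)\mapsto\overline{A(-\bar w)}$ exchanges the
half-lines, and by \eqref{T} it changes $|Tg(x)|$ to $|Tg(-x)|$. So it suffices
to prove the estimate with constant $\pi/\sin\eta$ when $g\ge0$, $g\not\equiv0$,
and $g$ is supported in $(0,\infty)$.

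\emph{The argument of $G=Tg$.} Now $\Im h>0$ in $\HH$. So $G$ has no zeros
there, and
\[
\alpha:=\arg G=\arg h-\tfrac12\arg w\in(-\pi/2,\pi).
\]
Hence $G^p=|G|^pe^{ip\alpha}$ is holomorphic in $\HH$. It is continuous up to
$\R\setminus\{0\}$, where we take $\alpha\in[-\pi/2,\pi]$, and $\alpha=0$ at
zeros of $G$. For $x<0$ we have $h(x)>0$, so $\alpha=-\pi/2$. For $x>0$ we have
$|G|\sin\alpha=g\ge0$, so $0\le\alpha\le\pi$ and
$\min\{\alpha,\pi-\alpha\}\le\frac\pi2\sin\alpha$. Thus, on $\R\setminus\{0\}$,
\begin{equation}\label{dist}
|G|\operatorname{dist}(\alpha,E)\le\frac\pi2\,g,
\qquad\text{where } E=\{-\pi/2,\ 0,\ \pi\}.
\end{equation}

\emph{Cauchy's theorem.} Let $K=G^pA^{1-p}$. By \eqref{size},
$|K(w)|\le C|w|^{-p/2}(1+|w|)^{-p}$. Since $3p/2>1$, Cauchy's theorem on large
half-discs gives $\int K(x+iy)\,dx=0$ for $y>0$. Since also $p/2<1$, dominated
convergence gives $\int K(x)\,dx=0$. Taking the imaginary part of
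$e^{i\delta}\int\overline K\,dx$, we obtain
\begin{equation}\label{cauchy}
\int_\R|G|^p\,S_x(\alpha(x))\,\omega\,dx=0,\qquad
S_x(s):=\sin\big(\delta+(p-1)\arg A(x)-ps\big).
\end{equation}

\emph{Three directions.} For $s=-\pi/2,\,0,\,\pi$, the number $-ps$ is congruent
modulo $2\pi$ to $p\pi/2,\ 0,\ (2-p)\pi$, respectively. By the choice of
$\delta$, these three numbers lie in $[0,\pi-2\delta]$. Also
$\delta+(p-1)\arg A\in[\eta,2\delta-\eta]$. The sums lie in $[\eta,\pi-\eta]$, so
$S_x\ge\sin\eta$ on $E$. Since $|S_x'|\le p<2$, \eqref{dist} gives
\[
|G|\,S_x(\alpha)\ge|G|\sin\eta-\pi g .
\]
Insert this in \eqref{cauchy} and apply H\"older's inequality:
\[
\sin\eta\int|G|^p\omega\,dx\le\pi\int|G|^{p-1}g\,\omega\,dx
\le\pi\,\|G\|_{L^p(\omega)}^{p-1}\,\|g\|_{L^p(\omega)} .
\]
As $\int|G|^p\omega\,dx=\int|K|\,dx$ is finite, the estimate follows.
\end{proof}

\section{The maximal estimate}

From now on $\omega=|\Phi'|^{1-p}$. By \eqref{change}, the map
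\[
g\mapsto f_g:=(g/|\Phi'|)\circ\Psi
\]
is an isometry of $L^p(\omega)$ onto $L^p(\sigma)$. Since
$\omega\le1+1/|\Phi'|$ is locally integrable, $\LL$ is dense in real
$L^p(\omega)$. So $\{f_g:g\in\LL\}$ is a dense subspace of real $L^p(\sigma)$.

For $g\in\LL$ define the holomorphic function $F_g=(Tg/\Phi')\circ\Psi$ on
$\Omega$. By Lemma \ref{map}(b,c), it has the boundary value $Tg(x)/\Phi'(x)$ at
$\Phi(x)$ for a.e.\ $x$. So \eqref{change} and \eqref{bc} give
\begin{equation}\label{data}
\Re(F_g\tau)=f_g\ \text{ a.e.\ on }D,\qquad
\Im(F_g\tau)=f_g\ \text{ a.e.\ on }N.
\end{equation}
Lemma \ref{key} with $A=\Phi'$ says that
$\|F_g\|_p\le(4\pi/\sin\eta)\|f_g\|_p$.

\begin{lemma}\label{max}
For $g\in\LL$ we have $F_g^*\le C(M,\theta_0)\,\MM F_g$ on $\partial\Omega$.
Consequently
\begin{equation}\label{apriori}
\|F_g^*\|_p\le C(p,M,\theta_0)\,\|f_g\|_p .
\end{equation}
\end{lemma}

\begin{proof}
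Let $G=Tg$. Each $G(\cdot+i\varepsilon)$ is bounded and continuous on
$\HH\cup\R$, so it is the Poisson integral of its boundary values. By
\eqref{size} and dominated convergence, $G=P[G]$.

Fix $\zeta=\Phi(x)$ and put $m=\MM F_g(\zeta)$. By \eqref{change},
$\int_I|G|\,dt\le m\int_I|\Phi'|\,dt$ for every bounded interval $I\ni x$. The
Poisson kernel at $x+iy$ is a positive superposition of indicator functions of
intervals centered at $x$. Hence
\[
P[|G|](x+iy)\le m\,P[|\Phi'|](x+iy)\qquad(y>0).
\]
Let $z\in\Gamma(\zeta)$, $w=\Psi(z)$ and $y=\Im w$. By Lemma \ref{map}(b),
$|w-(x+iy)|\le ay$, where $a=\tan(\theta_0+\beta)$. So the Poisson kernels at $w$
and at $x+iy$ agree up to a factor $(1+a)^2$. Using \eqref{sector} for $\Phi'$,
we get
\[
|G(w)|\le P[|G|](w)\le(1+a)^4\,m\,P[|\Phi'|](w)
\le(1+a)^4\sec\beta\;m\,|\Phi'(w)| .
\]
Since $F_g(z)=G(w)/\Phi'(w)$, this is the pointwise bound. The
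Hardy--Littlewood theorem and the bound for $\|F_g\|_p$ now give
\eqref{apriori}.
\end{proof}

\section{Proof of the theorem}\label{sec:end}

We first record how to pass from the gradient to the function.

\begin{lemma}\label{prim}
Let $F$ be holomorphic in $\Omega$ with $F^*\in L^p(\sigma)$, and let $U'=F$.
Then
\begin{equation}\label{point}
|F(\zeta+it)|\le(t\sin\theta_0)^{-1/p}\,\|F^*\|_p
\qquad(\zeta\in\partial\Omega,\ t>0).
\end{equation}
Moreover, $U$ extends continuously to $\Omega\cup\partial\Omega$, and
$|U(z)-U(0)|\le C\|F^*\|_p\,|z|^{1-1/p}$.
\end{lemma}

\begin{proof}
The point $\zeta+it$ lies in $\Gamma(\zeta')$ whenever
$|\zeta'-\zeta|<t\sin\theta_0$. These $\zeta'\in\partial\Omega$ form a set of
measure at least $t\sin\theta_0$, which gives \eqref{point}. Integrating in $t$,
we see that $U(\zeta+it)$ converges uniformly in $\zeta$ as $t\downarrow0$. This
gives the continuous extension, and
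$|U(\zeta+it)-U(\zeta)|\le C\|F^*\|_p\,t^{1-1/p}$.

If $J$ is the boundary arc with left endpoint $\zeta_1$ and right endpoint
$\zeta_2$, then
\begin{equation}\label{ftc}
U(\zeta_2+it)-U(\zeta_1+it)=\int_JF(\zeta+it)\,\tau(\zeta)\,d\sigma(\zeta).
\end{equation}
The integrand is dominated by $F^*$. So H\"older's inequality gives
$|U(\zeta)-U(0)|\le C\|F^*\|_p\,|\zeta|^{1-1/p}$ on $\partial\Omega$. Finally,
$|\zeta|+t\le C|\zeta+it|$ because $|\Im\zeta|\le M|\Re\zeta|$.
\end{proof}

\paragraph{Existence.}
Let $f=df_D/d\sigma$ on $D$ and $f=f_N$ on $N$. By density, we can write
$f=\sum_nf_{g_n}$, in $L^p$ and a.e., with $g_n\in\LL$ and
$\sum_n\|f_{g_n}\|_p\le2\|f\|_p$. By \eqref{apriori} and \eqref{point}, the series
$F=\sum_nF_{g_n}$ converges locally uniformly in $\Omega$, and
\[
\|F^*\|_p\le\Big\|\sum_nF_{g_n}^*\Big\|_p\le C\|f\|_p .
\]
For a.e.\ $\zeta$ the sum $\sum_nF_{g_n}^*(\zeta)$ is finite, so the series
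converges uniformly on $\Gamma(\zeta)$. We may therefore take boundary values
term by term. By \eqref{data}, $\Re(F\tau)=f$ a.e.\ on $D$ and $\Im(F\tau)=f$
a.e.\ on $N$.

Let $U$ be a primitive of $F$ and $u=\Re U$, so that $F=u_x-iu_y$. Then
\eqref{main} holds, and $\nu\cdot\nabla u=f_N$ a.e.\ on $N$ by \eqref{Ftau}. Take
real parts in \eqref{ftc} with $J\subset D$, and let $t\downarrow0$. By dominated
convergence, $u(\zeta_2)-u(\zeta_1)=f_D(\zeta_2)-f_D(\zeta_1)$. After adding a
constant to $u$, we have $u=f_D$ on $D$.

\paragraph{Uniqueness.}
Let $u$ be a real solution with zero data, and let $v$ be a harmonic conjugate.
Lemma \ref{prim} applies to $U=u+iv$, and we normalize $v(0)=0$. By continuity,
$u=0$ on $D\cup\{0\}$. Take imaginary parts in \eqref{ftc} with $J\subset N$, and
let $t\downarrow0$. By \eqref{Ftau} and dominated convergence, $v=0$ on $N$. So
the harmonic function $uv=\frac12\Im U^2$ vanishes on all of $\partial\Omega$,
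and $|uv|\le C|z|^{2-2/p}$.

The inequality $p<p_0$ is equivalent to $2-2/p<\pi/(\pi+2\beta)$. Choose $\kappa$
strictly between these two numbers. Since $|\arg(-iz)|\le\pi/2+\beta$ in
$\Omega$, the harmonic function $b(z)=\Re\,(-iz)^\kappa$ satisfies
$b(z)\ge c|z|^\kappa$ there, with $c>0$. For any $\varepsilon>0$, the maximum
principle on $\Omega\cap\{|z|<R\}$, with $R\to\infty$, gives
$|uv|\le\varepsilon b$ in $\Omega$. Hence $\Im U^2\equiv0$, so $U^2$ is constant.
As $U(0)=0$, we conclude that $u\equiv0$. This completes the proof of the
theorem. \qed

\section{The exponent cannot be improved}\label{sec:sharp}

This section is not needed for the theorem. Take $\phi(x)=-M|x|$, and let
$\lambda=\pi/(2\pi+4\beta)=1-1/p_0$. The function $s=(e^{i\beta}z)^\lambda$ maps
$\Omega$ onto the first quadrant. It is real on $N$ and imaginary on $D$. For
$0<\varepsilon<1$ let $U_\varepsilon=s^{1+\varepsilon}(1+s)^{-2}$ and
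$u_\varepsilon=\Re U_\varepsilon$. Uniformly in $\varepsilon$,
\[
U_\varepsilon'=\lambda(1+\varepsilon)\frac{s^{1+\varepsilon}}z
+O(|z|^{2\lambda-1})\quad(|z|\le1),\qquad
U_\varepsilon'=O(|z|^{-1})\quad(|z|\ge1).
\]
The two $O$-terms are bounded in $L^{p_0}(\sigma)$. The main term has modulus
comparable to $|z|^{\lambda\varepsilon-1/p_0}$, so its $L^{p_0}$ norm on
$\partial\Omega\cap\{|z|\le1\}$ is comparable to $\varepsilon^{-1/p_0}$. Thus
$\|(\nabla u_\varepsilon)^*\|_{p_0}\to\infty$ as $\varepsilon\to0$. Each of these
norms is finite, because $|z|\ge c|\zeta|$ on $\Gamma(\zeta)$.

On the other hand, $\tau/z$ is real on $\partial\Omega\setminus\{0\}$. By
\eqref{Ftau}, the main term contributes nothing to $f_N$, and it contributes at
most $\sin(\pi\varepsilon/2)$ times its modulus to $|df_D/d\sigma|$. So the data
of $u_\varepsilon$ stay bounded in $L^{p_0}$, and \eqref{main} fails for $p=p_0$.

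\end{document}
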